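\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\title{A short proof of the stability threshold for 2D MHD equations around Couette with general viscosity and resistivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the stability theorems of Wang and Zhang for the 2D MHD equations on $\mathbb{T}\times\mathbb{R}$ near the Couette flow $(y,0)$ and a constant magnetic field $(\beta,0)$. One argument covers all viscosities $\nu$ and resistivities $\mu$ in $(0,1]$. It yields stability, enhanced dissipation and inviscid damping below the threshold $\min\{\nu,\mu\}^{1/2}\min\{1,\nu^{-1}\mu^{1/3}\}$. The ingredients are an ODE estimate at a fixed frequency, an inequality for the sides of a triangle, and the contraction principle. The proof needs only $\beta\neq0$ and $H^2$ vorticity and current. For $\nu\le\mu^3$ it improves their threshold $\nu^{1/2}\mu^{1/3}$ to $\nu^{1/2}$.
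\end{abstract}

\section{Introduction}
Consider the incompressible MHD equations on $\mathbb{T}\times\mathbb{R}$, with viscosity $\nu$ and resistivity $\mu$. Write the velocity as $(y,0)+u$ and the magnetic field as $(\beta,0)+b$. With $e_1=(1,0)$, the perturbation solves
\begin{equation}\label{mhd}
\left\{\begin{array}{l}
\partial_tu+y\partial_xu+u^2e_1-\beta\partial_xb-\nu\Delta u+\nabla p=b\cdot\nabla b-u\cdot\nabla u,\\
\partial_tb+y\partial_xb-b^2e_1-\beta\partial_xu-\mu\Delta b=b\cdot\nabla u-u\cdot\nabla b,\\
\nabla\cdot u=\nabla\cdot b=0,\qquad (u,b)|_{t=0}=(u^{in},b^{in}).
\end{array}\right.
\end{equation}
Its vorticity and current are $\omega=\nabla^\perp\cdot u$ and $j=\nabla^\perp\cdot b$, where $\nabla^\perp=(-\partial_y,\partial_x)$. Throughout the paper,
\[
0<\nu,\mu\le1,\qquad \lambda:=\min\{\nu,\mu\},\qquad \alpha:=\max\{1,\nu\mu^{-1/3}\}.
\]

\textbf{Stability threshold}: following \cite{BGM17}, one asks how small the initial perturbation should be, in a Sobolev norm and in terms of $\nu$ and $\mu$, for the solution to stay near the steady state.

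For the 2D Navier--Stokes equations, Bedrossian, Vicol and Wang \cite{BVW18} showed that size $\nu^{1/2}$ suffices. Size $\nu^{1/3}$ was reached in \cite{MZ22,WZ23}.

With a magnetic field, the first threshold is due to Liss \cite{L20}, in three dimensions. In two dimensions, Chen and Zi \cite{CZ24} treated $\nu=\mu$, and Zhao and Zi \cite{ZZ23} treated $\nu=0$ in a Gevrey class. Dolce \cite{D24} obtained the threshold $\nu^{2/3}$ for $\mu^3\lesssim\nu\le\mu$. Knobel \cite{K24} studied $\mu\le\nu$ and found the amplification $\nu\mu^{-1/3}$. Wang and Zhang \cite{WZ24} then covered all $\nu,\mu\in(0,1]$ in three theorems, which are the subject of this paper. Their proof uses six auxiliary multipliers, commutator estimates, and a bootstrap argument for each regime. Jin, Ren and Wei \cite{JRW25} also treat general $\nu,\mu$, in the velocity formulation. We know that work only through the accounts in \cite{K25,LWZ26,WYZ26}, and claim no priority over it for the thresholds below.

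Later results go further in parts of the parameter range. Knobel \cite{K25} reaches $\lambda^{1/3}$, up to a logarithm, for $\nu^3\le\mu\le\nu^{1/3}$ and data in $H^{13}$. Wu, Yu and Zhu \cite{WYZ26} reach $\lambda^{1/3}$ in $H^N$, $N>10$, when $|\beta|\ge(\nu+\mu)/(3\sqrt{\nu\mu})$. Liang, Wu and Zhai \cite{LWZ26} obtain $\lambda^{1/2}$ with vertical dissipation only, under a stronger condition of the same kind on $\beta$. These three proofs use multipliers adapted to echoes, commutator estimates and a bootstrap, and none of the three statements contains the theorems of \cite{WZ24}.

Our aim is to prove all three theorems of \cite{WZ24} by one elementary argument. They are contained in the following statement.

\begin{theorem}\label{main}
Let $\beta\neq0$ and $N\ge2$. There is $\epsilon_0=\epsilon_0(N,\beta)>0$ such that, for all $0<\nu,\mu\le1$ and all divergence-free data with
\begin{equation}\label{small}
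\|(u^{in},b^{in})\|_{H^{N+1}}=\epsilon\le\epsilon_0\,\alpha^{-1}\lambda^{1/2},
\end{equation}
the system \eqref{mhd} has a unique solution in $C([0,\infty);H^{N+1})$. It satisfies
\begin{subequations}\label{est}
\begin{align}
\|(u,b)(t,x+yt,y)\|_{H^N}&\lesssim\alpha\epsilon,\label{esta}\\
\jb{t}\|(u^1_{\neq},b^1_{\neq})(t)\|_{L^2}+\jb{t}^2\|(u^2_{\neq},b^2_{\neq})(t)\|_{L^2}&\lesssim\alpha\epsilon\min\{\mu^{-1/3},\jb{t}\}e^{-\lambda^{1/3}t},\label{estb}\\
\|(\omega_{\neq},j_{\neq})(t,x+yt,y)\|_{H^N}&\lesssim\alpha\epsilon\min\{\mu^{-1/3},\jb{t}\}e^{-\lambda^{1/3}t},\label{estc}
\end{align}
\end{subequations}
with constants depending only on $N$ and $\beta$.
\end{theorem}

\begin{remark}
The theorems of \cite{WZ24} assume $|\beta|>1/2$ and $N\ge4$, and give the decay $e^{-\delta_0\lambda^{1/3}t}$ for some $\delta_0\in(0,1)$. Their thresholds compare with \eqref{small} as follows.
\begin{center}
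\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|c|c|c|c}
in \cite{WZ24}&regime&$\alpha$&threshold there&threshold here\\\hline
Theorem 1.1&$\nu\le\mu^3$&$1$&$\nu^{1/2}\mu^{1/3}$&$\nu^{1/2}$\\
Theorem 1.2&$\mu^3\le\nu\le\mu^{1/3}$&$1$&$\lambda^{1/2}$&$\lambda^{1/2}$\\
Theorem 1.3&$\mu^{1/3}\le\nu$&$\nu\mu^{-1/3}$&$\nu^{-1}\mu^{5/6}$&$\nu^{-1}\mu^{5/6}$
\end{tabular}
\end{center}
In the first row, their estimates are \eqref{est} with $H^{N-1}$ in \eqref{esta}. In the other rows, their estimates follow from \eqref{est} on bounding the minimum by $\jb{t}$.
\end{remark}

\begin{remark}
The norm in \eqref{small} is equivalent to
\[
\|(\omega^{in},j^{in})\|_{H^N}+\|(u^{in}_0,b^{in}_0)\|_{L^2}.
\]
Only the first term is displayed in the hypotheses of \cite{WZ24}, but the second is implicit there and cannot be omitted. It is used in \cite[Lemma 4.3]{WZ24}, and the first conclusion of each theorem, taken at $t=0$, already asserts that it is $O(\epsilon)$. It does not follow from the bound on $(\omega^{in},j^{in})$, as $u^{in}=(\epsilon\sqrt n\,\chi(y/n),0)$ shows for a bump function $\chi$ and $n\to\infty$.
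\end{remark}

\noindent\textbf{Idea of the proof}: We estimate the Fourier amplitudes of $u$ and $b$ one frequency at a time. Let $\xi$ be the sheared wave vector, $k$ its horizontal component, and $\Gamma=|k|/|\xi|$. The linear theory bounds a weighted amplitude $r$ in $L^\infty_t$ and $\lambda^{1/2}|\xi|r$ in $L^2_t$. Since $\int\Gamma^2\dd t\le\pi$, it also bounds $\Gamma r$ in $L^2_t$. For a triad $\xi_3=\xi_1+\xi_2$, the coefficient of the nonlinearity is at most
\[
\frac{|\xi_1\wedge\xi_2|}{|\xi_1|}\le\Gamma_1|\xi_2|+\Gamma_2|\xi_1|+\Gamma_2|\xi_3|.
\]
In each term, $\Gamma$ and the derivative fall on \emph{different} members of the triad. H\"older's inequality in time therefore costs only $\lambda^{-1/2}$. This single inequality replaces the commutator estimates, the frequency decompositions and the separate treatment of the zero mode. It uses no cancellation, so the solution can be constructed by contraction. The three regimes, and the bounds on $\omega$ and $j$, all come from one explicit weight.

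\begin{remark}
Several ingredients are borrowed. The symmetric variables and the mixed term in the energy come from Dolce \cite{D24}; see also \cite{K24}. The linear time scales $\nu^{-1}$ and $\mu^{-1/3}$ that shape our weight appear in \cite{K24,L20,ZZ23,WZ24}. Pairing $L^2_t$ inviscid damping with dissipation is the mechanism of \cite{BVW18}. Taking time norms before frequency norms goes back to Chemin and Lerner \cite{CL95}, pointwise Fourier majorants to Le Jan and Sznitman \cite{LS97}, and the fixed point scheme to Fujita and Kato \cite{FK64}. The simplification comes from Lemmas \ref{lemM} and \ref{lemT}. No result of the cited papers is used in the proof.
\end{remark}

\section{Preliminary}
\subsection{Notation}
We write $\jb{v}=(1+|v|^2)^{1/2}$. The constants in $\lesssim$, $\approx$ and $O(\cdot)$, and those denoted by $C$, depend only on $N$ and $\beta$. The $x$-average of $f$ is $f_0$, and $f_{\neq}=f-f_0$. The Fourier variable is $\zeta=(k,\eta)\in\mathbb{Z}\times\mathbb{R}$, and $\int\dd\zeta$ means $\sum_k\int\dd\eta$. We ignore the null set $\{\zeta=0\}$. Put
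\[
\xi=\xi(t,\zeta):=(k,\eta-kt),\qquad \xi^\perp:=(kt-\eta,k),\qquad \xi\wedge\xi':=\xi^\perp\cdot\xi'.
\]
For $k\neq0$, put
\[
s:=t-\frac{\eta}{k},\qquad \Gamma:=\frac1{\jb{s}},\qquad a:=\frac{s}{\jb{s}^2},
\]
so that $|\xi|=|k|\jb{s}$. For $k=0$, put $\Gamma=a=0$. In both cases,
\begin{equation}\label{basic}
|k|=\Gamma|\xi|,\qquad \partial_t|\xi|=a|\xi|,\qquad |a|\le\Gamma,\qquad\int_{\mathbb{R}}\Gamma^2\dd t\le\pi.
\end{equation}

\subsection{Reformulation of the equations}
\textbf{The moving frame}: Let $X=x-yt$, $Y=y$, $\nabla_L=(\partial_X,\partial_Y-t\partial_X)$ and $\Delta_L=\nabla_L\cdot\nabla_L$. Denote $u,b,\omega,j$ in these coordinates by $U,B,\Omega,J$. The curl of \eqref{mhd} is
\begin{align*}
\partial_t\Omega-\beta\partial_XJ-\nu\Delta_L\Omega&=\nabla_L^\perp\cdot(B\cdot\nabla_LB-U\cdot\nabla_LU),\\
\partial_tJ-\beta\partial_X\Omega-\mu\Delta_LJ-2\partial_XB^1&=\nabla_L^\perp\cdot(B\cdot\nabla_LU-U\cdot\nabla_LB).
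\end{align*}
Nothing is lost by taking the curl. Indeed, a curl-free $L^2$ field is a gradient, and the difference of the two sides of the induction equation is automatically divergence free.

\medskip
\noindent\textbf{Scalar amplitudes}: To a function $F(t,\zeta)$ associate the vector field $V_F$ with $\widehat{V_F}=-\ii F\xi^\perp/|\xi|$. Set
\[
Z:=\widehat\Omega/|\xi|,\qquad Q:=\widehat J/|\xi|.
\]
Then $U=V_Z$ and $B=V_Q$. In particular $|\widehat U|=|Z|$, $|\widehat B|=|Q|$ and $\widehat{\partial_XB^1}=a\widehat J$. By \eqref{basic}, the system becomes
\begin{equation}\label{ode}
\left\{\begin{array}{l}
\partial_tZ=\ii\beta kQ-(\nu|\xi|^2+a)Z+f,\\
\partial_tQ=\ii\beta kZ-(\mu|\xi|^2-a)Q+g,
\end{array}\right.
\end{equation}
where $f=\mathcal N(Q,Q)-\mathcal N(Z,Z)$, $g=\mathcal N(Q,Z)-\mathcal N(Z,Q)$, and
\[
\mathcal N(F,H):=\frac{\ii\xi^\perp}{|\xi|}\cdot(V_F\cdot\nabla_LV_H)^{\wedge}.
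\]
Write $\xi_i=\xi(t,\zeta_i)$. Since $|\widehat{V_F}(\zeta_1)\cdot\xi_2|=|F(\zeta_1)|\,|\xi_1\wedge\xi_2|/|\xi_1|$, we have
\begin{equation}\label{kernel}
|\mathcal N(F,H)(\zeta_3)|\lesssim\int\frac{|\xi_1\wedge\xi_2|}{|\xi_1|}\,|F(\zeta_1)|\,|H(\zeta_2)|\dd\zeta_1,\qquad\zeta_2=\zeta_3-\zeta_1.
\end{equation}

\subsection{The Fourier multiplier}
Fix $T>0$. We work on $[0,T]$, and all constants are independent of $T$. Define two scales $1\le R\le S$ by
\[
S:=\min\{1+T,\,2\mu^{-1/3}\},\qquad R:=\min\{S,\,2\nu^{-1}\}.
\]
The multiplier is
\[
M:=e^{\lambda^{1/3}t\mathbf 1_{k\neq0}}\,\frac wm,\qquad w:=\max\Big\{1,|k|,\frac{|\xi|}{S}\Big\},
\]
where $m:=\min\{\max\{1,\jb{s}/R\},\,S/R\}$ for $k\neq0$, and $m:=1$ for $k=0$. For $k=0$, $M$ does not depend on time. For $k\neq0$,
\begin{equation}\label{zones}
M=e^{\lambda^{1/3}t}|k|\times
\begin{cases}
1,&\jb{s}\le R,\\
R/\jb{s},&R\le\jb{s}\le S,\\
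R\jb{s}/S^2,&S\le\jb{s}.
\end{cases}
\end{equation}
Up to normalization, $MQ$ is thus the magnetic field in the first zone, its potential in the second, and the current in the third. The second zone is absent when $\nu\le\mu^{1/3}$.

\begin{lemma}\label{lemM}
We have
\begin{equation}\label{Mbounds}
M(0,\zeta)\le\jb{\zeta},\qquad M\ge\alpha^{-1}e^{\lambda^{1/3}t\mathbf 1_{k\neq0}}\max\{1,|\xi|/S\}.
\end{equation}
If $\zeta_3=\zeta_1+\zeta_2$ and $M_i=M(t,\zeta_i)$, then
\begin{equation}\label{Mprod}
M_3\le2\alpha(1+\nu|\xi_1|)M_1M_2.
\end{equation}
\end{lemma}
\begin{proof}
We have $1\le m\le S/R=\max\{1,\nu S/2\}\le\alpha$, which gives \eqref{Mbounds}. Also $m\le1+\nu|\xi|$, because either $R=S$ and $m=1$, or $R=2/\nu$. Next, $w_3\le w_1+w_2\le2w_1w_2$ and $\mathbf 1_{k_3\neq0}\le\mathbf 1_{k_1\neq0}+\mathbf 1_{k_2\neq0}$. Hence $M_3\le2m_1m_2M_1M_2$. Now use $m_1\le1+\nu|\xi_1|$ and $m_2\le\alpha$.
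\end{proof}

\section{Linear Problem}
In this section $\zeta$ is fixed and $f,g$ are given. For $W=(Z,Q)\in C([0,T];\mathbb{C}^2)$, put
\[
z:=M|Z|,\qquad q:=M|Q|,\qquad r:=(z^2+q^2)^{1/2},\qquad D:=|\xi|^2(\nu z^2+\mu q^2),
\]
and define
\[
G_W(\zeta):=\sup_{0\le t\le T}r+\Big(\int_0^TD\dd t\Big)^{1/2}.
\]
By \eqref{basic}, the quantity $G=G_W(\zeta)$ controls four norms on $(0,T)$:
\begin{equation}\label{four}
\begin{aligned}
\|r\|_{L^\infty_t}&\le G,&\qquad\|\Gamma r\|_{L^2_t}&\le\sqrt\pi\,G,\\
\||\xi|r\|_{L^2_t}&\le\lambda^{-1/2}G,&\||\xi|z\|_{L^2_t}&\le\nu^{-1/2}G.
\end{aligned}
\end{equation}

\begin{proposition}\label{linear}
Let $W$ solve \eqref{ode} on $[0,T]$ with $f,g\in L^1(0,T)$. Then
\[
G_W(\zeta)^2\lesssim r(0)^2+\int_0^TP\dd t,\qquad P:=M\big(|f|z+|g|q\big)+\frac{M(|f|+|g|)\,r}{\jb{\xi}}.
\]
\end{proposition}
The proof is an application of Gr\"onwall's inequality and is given in Section \ref{append}.

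\section{Nonlinear Estimates}
\subsection{The function space and the fixed point argument}
Let $\mathcal X_T$ be the Banach space of measurable maps $\zeta\mapsto W(\cdot,\zeta)\in C([0,T];\mathbb{C}^2)$ such that
\[
\|W\|:=\|\jb{\zeta}^NG_W\|_{L^2_\zeta}<\infty.
\]
For $W_1=(Z_1,Q_1)$ and $W_2=(Z_2,Q_2)$ in $\mathcal X_T$, let $\mathcal B(W_1,W_2)$ be the solution of \eqref{ode} with zero data and
\begin{equation}\label{fg}
f=\mathcal N(Q_1,Q_2)-\mathcal N(Z_1,Z_2),\qquad g=\mathcal N(Q_1,Z_2)-\mathcal N(Z_1,Q_2).
\end{equation}
The kernel in \eqref{kernel} is at most $|\xi_3|$. So at each frequency $f$ and $g$ are bounded on $[0,T]$, by the Cauchy--Schwarz inequality. Thus the bilinear map $\mathcal B$ is well defined, and $G_{\mathcal B(W_1,W_2)}$ is finite at each frequency.

\begin{proposition}\label{bilinear}
Pointwise in $\zeta$,
\[
G_{\mathcal B(W_1,W_2)}\lesssim\alpha\lambda^{-1/2}\,G_{W_1}*G_{W_2}.
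\]
\end{proposition}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Let $W^{lin}$ solve \eqref{ode} with $f=g=0$ and the given data. Proposition \ref{linear} and \eqref{Mbounds} bound $\|W^{lin}\|$. Proposition \ref{bilinear} bounds $\mathcal B$, since $L^2(\jb{\zeta}^{2N}\mathrm{d}\zeta)$ is a convolution algebra for $N>1$. Hence there is $C_0=C_0(N,\beta)$ with
\[
\|W^{lin}\|\le C_0\epsilon,\qquad\|\mathcal B(W_1,W_2)\|\le C_0\alpha\lambda^{-1/2}\|W_1\|\,\|W_2\|.
\]
Take $\epsilon_0=1/(8C_0^2)$. Then $W\mapsto W^{lin}+\mathcal B(W,W)$ maps the ball $\|W\|\le2C_0\epsilon$ into itself and has Lipschitz constant at most $1/2$ there. It also preserves the reality condition $W(t,-\zeta)=\overline{W(t,\zeta)}$. Its fixed point $W$ gives a solution of \eqref{mhd} on $[0,T]$.

For fixed $T,\nu,\mu$, the weight $M$ is comparable to $\jb{\zeta}$. So this solution belongs to $C([0,T];H^{N+1})$, by dominated convergence. Solutions in this class have bounded gradients, and are therefore unique by the usual $L^2$ estimate for the difference of two solutions. Thus the solutions obtained for different $T$ are restrictions of one global solution.

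It remains to prove \eqref{est} at the arbitrary time $t=T$. By \eqref{Mbounds},
\[
|(\widehat U,\widehat B)(T,\zeta)|\le\alpha G_W(\zeta),\qquad
|(\widehat\Omega,\widehat J)(T,\zeta)|\le\alpha S\,e^{-\lambda^{1/3}T\mathbf 1_{k\neq0}}G_W(\zeta).
\]
Since $\|W\|\lesssim\epsilon$ and $S\le2\min\{\mu^{-1/3},\jb{T}\}$, this gives \eqref{esta} and \eqref{estc}. For $k\neq0$ we have
\[
|(\widehat U^1,\widehat B^1)|\le\Gamma|(\widehat\Omega,\widehat J)|,\qquad|(\widehat U^2,\widehat B^2)|\le\Gamma^2|(\widehat\Omega,\widehat J)|.
\]
Moreover $\jb{t}\lesssim\jb{s}\jb{\eta/k}$, so $\Gamma\lesssim\jb{\zeta}/\jb{t}$. As $N\ge2$, \eqref{estb} follows from \eqref{estc}.
\end{proof}

\subsection{A preliminary lemma}
Let $\zeta_3=\zeta_1+\zeta_2$, so that $\xi_3=\xi_1+\xi_2$. Put
\[
A:=|\xi_1\wedge\xi_2|=|\xi_1\wedge\xi_3|=|\xi_2\wedge\xi_3|.
\]
Let $W_1,W_2,W_3\in C([0,T];\mathbb{C}^2)$. We write $z_i,q_i,r_i,G_i$ for the quantities of Section 3 formed from $W_i$ at the frequency $\zeta_i$.

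\begin{lemma}\label{lemT}
For every permutation $(i,l,n)$ of $(1,2,3)$,
\[
\int_0^T\Big(\frac{A}{|\xi_i|}\,r_1r_2r_3+\nu A\,z_ir_lr_n\Big)\dd t\lesssim\lambda^{-1/2}G_1G_2G_3.
\]
\end{lemma}
\begin{proof}
Expanding the determinant gives $A\le|k_i||\xi_l|+|k_l||\xi_i|$. Also $|k_l|=\Gamma_l|\xi_l|$ and $|\xi_l|\le|\xi_i|+|\xi_n|$. Therefore
\[
\frac A{|\xi_i|}\le\Gamma_i|\xi_l|+|k_l|\le\Gamma_i|\xi_l|+\Gamma_l|\xi_i|+\Gamma_l|\xi_n|.
\]
Each term on the right involves two different indices. By \eqref{four}, the first contributes at most
\[
\|\Gamma_ir_i\|_{L^2_t}\,\||\xi_l|r_l\|_{L^2_t}\,\|r_n\|_{L^\infty_t}\le\sqrt\pi\,\lambda^{-1/2}G_1G_2G_3,
\]
and the other two obey the same bound after relabelling. Finally, $A\le|\xi_i||\xi_l|$ and \eqref{four} give
\[
\int_0^T\nu A\,z_ir_lr_n\dd t\le\nu\,\||\xi_i|z_i\|_{L^2_t}\,\||\xi_l|r_l\|_{L^2_t}\,\|r_n\|_{L^\infty_t}\le\nu^{1/2}\lambda^{-1/2}G_1G_2G_3.\qedhere
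\]
\end{proof}

\subsection{Proof of the bilinear estimate}
\begin{proof}[Proof of Proposition \ref{bilinear}]
Let $W_3=\mathcal B(W_1,W_2)$, fix $\zeta_3$, and write $\zeta_2=\zeta_3-\zeta_1$. By \eqref{kernel}, \eqref{Mprod} and \eqref{fg},
\begin{align*}
M_3|f|&\lesssim\alpha\int\Big(\frac A{|\xi_1|}+\nu A\Big)(q_1q_2+z_1z_2)\dd\zeta_1,\\
M_3|g|&\lesssim\alpha\int\Big(\frac A{|\xi_1|}+\nu A\Big)(q_1z_2+z_1q_2)\dd\zeta_1.
\end{align*}
Insert these bounds into the quantity $P$ of Proposition \ref{linear}. Every product arising from $M_3(|f|z_3+|g|q_3)$ contains a velocity factor $z_i$. In the remaining part of $P$ we use $\nu A/\jb{\xi_3}\le A/|\xi_3|$. This gives
\[
P\lesssim\alpha\int\Big[\Big(\frac A{|\xi_1|}+\frac A{|\xi_3|}\Big)r_1r_2r_3+\nu A\,(z_1r_2r_3+r_1z_2r_3+r_1r_2z_3)\Big]\dd\zeta_1.
\]
Integrate in time, and apply Tonelli's theorem and Lemma \ref{lemT}. Since $W_3$ vanishes at $t=0$, Proposition \ref{linear} yields
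\[
G_3^2\lesssim\int_0^TP\dd t\lesssim\alpha\lambda^{-1/2}\,G_3\,(G_{W_1}*G_{W_2})(\zeta_3).
\]
As $G_3$ is finite, the claim follows.
\end{proof}

\section{Appendix}\label{append}
\begin{proof}[Proof of Proposition \ref{linear}]
If $k=0$, then $M$ is constant in time and $\frac12(r^2)'+D\le P$, which suffices.

Let $k\neq0$. The times at which $\jb{s}=R$ or $\jb{s}=S$ cut $[0,T]$ into at most five intervals, each contained in one zone of \eqref{zones}. In the three zones, $M'/M=\lambda^{1/3}+\sigma a$ with $\sigma=0,-1,1$ respectively. The terms containing $\beta$ cancel in the energy identity for \eqref{ode}, which reads
\begin{equation}\label{energy}
\tfrac12(r^2)'+D=\lambda^{1/3}r^2+(\sigma-1)az^2+(\sigma+1)aq^2+O(P).
\end{equation}
On each interval we find a function $E$ with $\frac14r^2\le E\le\frac34r^2$ and
\begin{equation}\label{goal}
E'+\tfrac34D\le2\lambda^{1/3}E+C\Big(\Gamma^2+\frac{\mathbf 1_{\jb{s}\le R}}R+\frac1{1+T}\Big)r^2+CP.
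\end{equation}

\noindent\textbf{Case 1. $\jb{s}\le R$.} Put
\[
I:=M^2\operatorname{Im}(Z\overline Q),\qquad c:=\frac{s}{\beta k(K^2+s^2)},\qquad K:=1+|\beta|^{-1},
\]
and $E:=\frac12r^2-cI$. Then $|I|\le zq\le\frac12r^2$ and
\[
|c|\le\frac12,\qquad|c|\le\frac1{|\beta||\xi|}\lesssim\frac1{\jb{\xi}},\qquad|c'|+|a-\beta kc|\lesssim\Gamma^2.
\]
In particular $\frac14r^2\le E\le\frac34r^2$. From \eqref{ode},
\[
I'=\beta k(q^2-z^2)+\big(2\lambda^{1/3}-(\nu+\mu)|\xi|^2\big)I+O\big(M(|f|+|g|)r\big).
\]
Combining this with \eqref{energy} for $\sigma=0$, we get
\[
E'+D=2\lambda^{1/3}E+(a-\beta kc)(q^2-z^2)-c'I+c(\nu+\mu)|\xi|^2I+O(P).
\]
The second and third terms on the right are $O(\Gamma^2r^2)$. The fourth is at most
\[
|\beta|^{-1}(\nu+\mu)|\xi|zq\le\tfrac14D+\beta^{-2}(\nu q^2+\mu z^2).
\]
Since $\nu\le2/R$ and $\mu\le\mu^{1/3}\le2/S\le2/R$, this proves \eqref{goal}.

\medskip
\noindent\textbf{Case 2. $R<\jb{s}<S$.} Take $E=\frac12r^2$. The stretching term in \eqref{energy} is $-2az^2$. This case occurs only if $R=2/\nu$, so $\nu\jb{s}^3\ge8$. Hence $2|a|\le2/\jb{s}\le\frac14\nu|\xi|^2$, and \eqref{goal} holds.

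\medskip
\noindent\textbf{Case 3. $\jb{s}\ge S$.} Take $E=\frac12r^2$ again. The stretching term is now $2aq^2$. If $S=2\mu^{-1/3}$, then $\mu\jb{s}^3\ge8$ and $2|a|\le\frac14\mu|\xi|^2$. Otherwise $S=1+T$ and $2|a|\le2/(1+T)$. Either way \eqref{goal} holds.

\medskip
Finally, where $\jb{s}\ge3\lambda^{-1/3}$ we have $2\lambda^{1/3}E\le\frac14\lambda|\xi|^2r^2\le\frac14D$. Thus \eqref{goal} implies
\[
E'+\tfrac12D\le C\gamma E+CP,\qquad
\gamma:=\Gamma^2+\frac{\mathbf 1_{\jb{s}\le R}}R+\frac1{1+T}+\lambda^{1/3}\mathbf 1_{\jb{s}\le3\lambda^{-1/3}}.
\]
Here $\int_0^T\gamma\dd t\le\pi+2+1+6$. On each of our intervals $[t_0,t_1]$, Gr\"onwall's inequality therefore gives
\[
\sup_{[t_0,t_1]}r^2+\int_{t_0}^{t_1}D\dd t\lesssim r(t_0)^2+\int_{t_0}^{t_1}P\dd t.
\]
Since $r$ is continuous on $[0,T]$, applying this at most five times in succession proves the proposition.
\end{proof}

\begin{thebibliography}{99}
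\bibitem{BGM17} J. Bedrossian, P. Germain and N. Masmoudi, On the stability threshold for the 3D Couette flow in Sobolev regularity, \emph{Ann. of Math.} 185 (2017), 541--608.
\bibitem{BVW18} J. Bedrossian, V. Vicol and F. Wang, The Sobolev stability threshold for 2D shear flows near Couette, \emph{J. Nonlinear Sci.} 28 (2018), 2051--2075.
\bibitem{CL95} J.-Y. Chemin and N. Lerner, Flot de champs de vecteurs non lipschitziens et \'equations de Navier--Stokes, \emph{J. Differential Equations} 121 (1995), 314--328.
\bibitem{CZ24} T. Chen and R. Zi, On the Sobolev stability threshold for shear flows near Couette in 2D MHD equations, \emph{Proc. Roy. Soc. Edinburgh Sect. A}, published online 2024.
\bibitem{D24} M. Dolce, Stability threshold of the 2D Couette flow in a homogeneous magnetic field using symmetric variables, \emph{Comm. Math. Phys.} 405 (2024); arXiv:2308.12589.
\bibitem{FK64} H. Fujita and T. Kato, On the Navier--Stokes initial value problem I, \emph{Arch. Rational Mech. Anal.} 16 (1964), 269--315.
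\bibitem{JRW25} J. Jin, X. Ren and D. Wei (2025), as cited in \cite[reference 15]{WYZ26}.
\bibitem{K24} N. Knobel, Sobolev stability for the 2D MHD equations in the non-resistive limit, arXiv:2401.12548.
\bibitem{K25} N. Knobel, Suppression of fluid echoes and Sobolev stability threshold for 2D dissipative fluid equations around Couette flow, arXiv:2505.23391.
\bibitem{LS97} Y. Le Jan and A.-S. Sznitman, Stochastic cascades and 3-dimensional Navier--Stokes equations, \emph{Probab. Theory Related Fields} 109 (1997), 343--366.
\bibitem{LWZ26} T. Liang, J. Wu and X. Zhai, Linear growth and nonlinear stability of two-dimensional MHD Couette flow with vertical dissipation, arXiv:2609.04584.
\bibitem{L20} K. Liss, On the Sobolev stability threshold of 3D Couette flow in a uniform magnetic field, \emph{Comm. Math. Phys.} 377 (2020), 859--908.
\bibitem{MZ22} N. Masmoudi and W. Zhao, Stability threshold of two-dimensional Couette flow in Sobolev spaces, \emph{Ann. Inst. H. Poincar\'e C} 39 (2022), 245--325.
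\bibitem{WZ24} F. Wang and Z. Zhang, The stability threshold for 2D MHD equations around Couette with general viscosity and magnetic resistivity, arXiv:2410.20404.
\bibitem{WZ23} D. Wei and Z. Zhang, Nonlinear enhanced dissipation and inviscid damping for the 2D Couette flow, \emph{Tunis. J. Math.} 5 (2023), 573--592.
\bibitem{WYZ26} J. Wu, T. Yu and N. Zhu, Stability threshold of Couette flow for two-dimensional MHD equations on the infinite channel, arXiv:2611.20571.
\bibitem{ZZ23} W. Zhao and R. Zi, Asymptotic stability of Couette flow in a strong uniform magnetic field for the Euler-MHD system, arXiv:2305.04052.
\end{thebibliography}
\end{document}
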